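\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gw}{gw}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
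\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mydef}[lemma]{Definition}

\title{\sffamily\bfseries Statistical genus theory over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every number field $F$ and every prime $p$, including $p=2$, we determine the bad part of the $p$-class group of almost all abelian $p$-extensions of $F$. The formula is explicit, and has corrections coming from roots of unity and from the Grunwald--Wang phenomenon. Over $\Q$ and for odd $p$, we also find the best lower bound that holds for all extensions.
\end{abstract}

\section{Introduction}
Ramification forces the class group of an abelian number field to be large at the primes dividing its degree. The oldest example is Gauss's formula for the $2$-rank in the quadratic case. For cyclic fields of prime degree, Gerth \cite{Gerth} predicted that a Cohen--Lenstra law returns once the forced part is removed, and Smith \cite{Smith} confirmed this (see also \cite{KP}). Liu \cite{Liu} identified the forced, or \emph{bad}, part for every abelian Galois group. Our subject is the exact structure of this part.

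Let $F$ be a number field, $p$ a prime, $A$ a finite abelian group and $e$ a nontrivial primitive idempotent of $\Q_p[A]$. Then $\OO:=e\Z_p[A]$ is a discrete valuation ring, generated over $\Z_p$ by the values of the natural character $\chi:A\to\OO^\times$. Let $\mm$ be its maximal ideal. We call $e$ \emph{unipotent} if the order of $\chi$ is a power of $p$. This is automatic when $A$ is a $p$-group. For an $A$-extension $K/F$ and a nonzero proper ideal $I=\mm^d$, put
\[
e\CL(K):=\CL(K)[p^\infty]\otimes_{\Z_p[A]}\OO,\qquad
\rk_Ie\CL(K):=\dim_{\OO/\mm}\frac{\mm^{d-1}e\CL(K)}{\mm^de\CL(K)}.
\]
The bad part is $e\CL(K)/I_e\,e\CL(K)$, where
\[
I_e:=\bigcap_{0\ne a\in A}\big(1-\chi(a),\,\nu(a)\big),\qquad \nu(a):=\sum_{i=1}^{\ord(a)}\chi(a)^i.
\]
It is determined by the $I$-ranks with $I\supseteq I_e$. Koymans and Liu \cite[Theorem 1.1]{KL} computed these ranks for $100\%$ of the extensions when $F=\Q$, $p$ is odd and $A$ is a $p$-group. Their answer contains a cohomological constant, which they evaluate in special cases. We remove the restrictions on $F$ and $p$, evaluate the constant in general, and bound the number of exceptions.

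Let $q$ be the exponent of $\OO/I$, and let $B\subseteq A$ be the subgroup acting trivially on $\OO/I$. For a finite abelian group $G$, let $\rk_qG:=\dim_{\FF_p}(q/p)G/qG$. Write $I_v\subseteq D_v\subseteq A$ for the inertia and decomposition groups at a place $v$ of $F$, with $I_v=D_v$ if $v\mid\infty$. Define
\[
R_I(K):=\sum_{v:\,D_v\subseteq B}\rk_qI_v\;-\;\#\{v\mid\infty:D_v\subseteq B\},
\]
where the sum includes the infinite places. A finite place is \emph{special} if it contributes to the sum. Let $\calF(X)$ be the set of $A$-extensions of $F$ whose product of ramified primes has norm at most $X$. We say that a property holds for \emph{almost all} extensions if, for some $\delta>0$, it fails for $O(\#\calF(X)/(\log X)^\delta)$ members of $\calF(X)$.

\begin{theorem}\label{tMain}
Let $F$ be any number field, $p$ any prime, $A$ a finite abelian group and $e$ a nontrivial unipotent primitive idempotent of $\Q_p[A]$. Let $w$ be the number of roots of unity of $p$-power order in $F$, and let $I\supseteq I_e$ be a proper ideal. Then almost all $A$-extensions $K/F$ satisfy
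\[
\rk_Ie\CL(K)=R_I(K)+C_I+\gw_I(K),
\]
where
\[
C_I:=\one\big[I=w\mm\textup{ and }\chi(A[w])=1\big]-\one[I=\mm]\cdot\rk_pA .
\]
The term $\gw_I(K)\in\{0,1\}$ is given in Definition \ref{dExceptional}. It vanishes unless $p=2$ and $F(\mu_q)/F$ is not cyclic, and it depends only on the behaviour of $K/F$ at the places above $2$.
\end{theorem}

Over $\Q$ the theorem reads as follows. The first part evaluates the constant of \cite{KL} for every $A$.

\begin{corollary}\label{cQ}
Let $F=\Q$, let $A$ be a $p$-group and let $I\supseteq I_e$ be proper. For almost all $K$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p$ is odd and $s$ is the number of special primes, then $\rk_Ie\CL(K)$ equals $s-\rk_pA$ for $I=\mm$, and $s-1$ for $I\neq\mm$.
\item If $p=2$, then
\[
\rk_Ie\CL(K)-R_I(K)=\begin{cases}
-\rk_2A&\textup{if }I=\mm,\\
1&\textup{if }I=2\mm\textup{ and }\chi(A[2])=1,\\
1&\textup{if }I=4\mm,\ \chi(A[4])=1\textup{ and }\sqrt2\in K^{\ker\chi}\Q_2,\\
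0&\textup{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{corollary}

For the remaining idempotents, the class group of a subfield intervenes. Let $K'\subseteq K$ be the field cut out by $\chi\bmod\mm$. Its degree over $F$ is prime to $p$.

\begin{theorem}\label{tGeneral}
Let $F$, $p$ and $A$ be arbitrary, and suppose that $e$ is not unipotent. Let $I\supseteq I_e$ be proper and let $0<\epsilon<1$. There is $\epsilon'>0$ such that almost all $K\in\calF(X)$ satisfy the implication
\[
\rk_\mm e\CL(K')\le(1-\epsilon)R_I(K)+\epsilon'\log\log X\quad\Longrightarrow\quad\rk_Ie\CL(K)=R_I(K).
\]
\end{theorem}

The Cohen--Lenstra--Martinet heuristics suggest that the hypothesis holds for $100\%$ of the extensions, but we do not prove this. A bound of this kind is necessary for the formula. Indeed, $A$ acts trivially on the cokernel of the norm $\CL(K)\to\CL(K')$, so the formula for $I=\mm$ implies $\rk_\mm e\CL(K')\le R_\mm(K)$. For $A=\Z/2p\Z$ this bounds the $p$-rank of the class group of a typical quadratic subfield by $O(\log\log X)$, which to our knowledge is open for $p\ge5$.

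Liu \cite{Liu} showed that $\rk_Ie\CL(K)-R_I(K)$ is bounded below over all $K$, and Koymans and Liu ask for the optimal constant. We answer this in their setting.

\begin{theorem}\label{tSharp}
Let $F=\Q$, let $p$ be odd, let $A$ be a $p$-group and let $I\supseteq I_e$ be proper. Put
\[
c:=\begin{cases}
\rk_pA&\textup{if }I=(\chi(a)-1)\textup{ for some }a\in A,\\
1+\dim_{\FF_p}(B[q]+pA)/pA&\textup{if }I=(q),\textup{ and }q>p\textup{ or }A[p]\not\subseteq B,\\
1&\textup{otherwise.}
\end{cases}
\]
Every $A$-extension $K$ with $s$ special primes satisfies $\rk_Ie\CL(K)\ge s-c$, and equality holds for infinitely many $K$. If $I\ne\mm$, then the formula in Corollary \ref{cQ}(i) fails for $\gg X/\log X$ members of $\calF(X)$.
\end{theorem}

The last assertion confirms the expectation in \cite{KL} that the formula has exceptions when $I\ne\mm$. It also shows that the saving in Theorem \ref{tMain} cannot in general exceed a power of $\log X$.

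\subsection{Related results}
The closest earlier work is \cite{KL}, where the name ``statistical genus theory'' was introduced. Its authors point to quadratic reciprocity as the obstacle at $p=2$, and suggest an extension to base fields without $p$-th roots of unity. Earlier formulas valid for $100\%$ of a family were found in \cite{FKP,KMS} for $4$-ranks of biquadratic fields, and in \cite{MP} for $2$-Selmer groups.

Smith \cite{Smith} treats Selmer groups in cyclic twist families over number fields. More recently, Koymans and Smith \cite{KS} bounded the moments of the ratio between the size of a Selmer group and its local lower bound, for a fixed Galois module with varying local conditions. In our problem the module varies with $K$, and the ratio has to be found exactly.

\subsection{Methods}
We take the algebraic framework from \cite{KL}. The class group is compared with a Selmer group, and the Greenberg--Wiles formula leaves two unknowns: a subgroup of $H^2(A,\OO/I)$ and a dual Selmer group. A centralizer argument shows that the first is almost always zero (Lemma \ref{lSplit}). When $\mu_p\subset F$ the second need not vanish, so it cannot be handled by the reduction to $\mu_p$ used in \cite{KL}. Proposition \ref{pAbelian} computes the part that survives.

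To remove the other classes we use neither character sums nor unlinked sets. We place the dual Selmer group in an \emph{envelope} that depends only on $K^B$. We bound the envelope by a Selmer group with an arbitrary line as local condition at each prime of a set, and show that this group is small for all choices of lines at once. Reciprocity between ramified primes then plays no role. This step adds primes one at a time, as in the Markov chains of Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR}. It is an arithmetic analogue of the theorem of Friedland and Loewy \cite{FL} that most graphs have nearly full minimum rank over $\FF_2$.

Finally we fix $K^B$ and let the special primes sieve the envelope. Both analytic steps rest on the Chebotarev theorem for most fields due to Lemke Oliver and Smith \cite{LOS}. The lower bound in Theorem \ref{tSharp} refines Liu's use of Galois presentations.

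\subsection{Notation}
\begin{itemize}
\item We identify an $A$-extension $K/F$ with a surjection $\varphi:G_F\to A$, and also write $\chi$ for $\chi\circ\varphi$.
\item We fix $I=\mm^d\supseteq I_e$, and $j$ ranges over $1\le j\le d$. Put $M_j:=\OO/\mm^j$, $M_0:=0$ and $k:=\OO/\mm$. The objects $B$, $q$ and $R_I(K)$ attached to $\mm^j$ are written $B_j$, $q_j$ and $R_j$. Lengths $\len$ are over $\OO$ and dimensions are over $k$.
\item We fix $\tau\in A$ such that $\chi(\tau)$ generates $\chi(A)$, and a uniformizer $\pi$. If $e$ is unipotent, then $k=\FF_p$ and we take $\pi=\chi(\tau)-1$. Otherwise $\chi(\tau)-1$ is a unit.
\item $S$ is the set of places dividing $|A|\infty$. We write $\Ram(\cdot)$ for the set of ramified primes outside $S$, and $\Nm P$ for the product of the norms of the primes in a set $P$.
\item $G_v\subseteq G_F$ is a decomposition group and $\calT_v$ its inertia group, with $\calT_v=G_v$ for $v\mid\infty$. The restriction of a class $x$ to $G_v$ is $x_v$.
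\item $F':=F(\mu_{|A|})$ and $\Delta:=\Gal(F'/F)$.
\item Implied constants may depend on $F$, $A$, $e$ and other fixed parameters.
\end{itemize}

\section{Local conditions}\label{sLocal}
In this section we compute the local conditions at all places, including the wild and infinite ones. We will often use that if an element of an abelian group acts on a module as a scalar $u$, then $u-1$ kills the cohomology of the module. We also need two facts:
\begin{equation}\label{eB}
B_j\text{ contains an element of order }q_j,\qquad\text{and}\qquad B_j=\ker\chi\ \text{ if }q_j>p.
\end{equation}
For the first, the ideals of $\OO$ are totally ordered, so $1-\chi(a)$ and $\nu(a)$ lie in $\mm^j$ for some $a\neq0$. Then $a\in B_j$ and $q_j\mid\ord(a)$. In particular $q_j$ divides $|A|$. The second holds because $\chi(a)-1$ divides $p$ whenever $\chi(a)\ne1$. Note also that $\nu(a)=0$ if $\chi(a)\ne1$, and $\nu(a)=\ord(a)$ otherwise.

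\subsection{The conditions and their sizes}
Put $\widehat D_v:=G_v/(\calT_v\cap\ker\varphi)$. This group is abelian. It is isomorphic to $\hat\Z\times I_v$ for finite $v$, and to $I_v$ for infinite $v$.

\begin{mydef}
Let $\calL_{v,j}:=H^1(\widehat D_v,M_j)\subseteq H^1(G_v,M_j)$, and let $W_{v,j}$ be its image in $H^1(G_v,M_1)$.
\end{mydef}

\begin{lemma}\label{lW}
Let $v$ be any place.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D_v\not\subseteq B_1$, then $\calL_{v,j}=0$ and $H^0(G_v,M_j)=0$.
\item If $D_v\subseteq B_1$ and $D_v\not\subseteq B_j$, then $W_{v,j}$ is the line spanned by a nonzero character $G_v\to\chi(D_v)\to\FF_p$.
\item If $D_v\subseteq B_j$, then $W_{v,j}$ is spanned by the characters $\widehat D_v\to\FF_p$ that lift to $\Z/q_j\Z$. Its dimension is $\rk_{q_j}I_v+\one[v\nmid\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\in\widehat D_v$ such that $\chi(g)$ generates $\chi(D_v)$. In (a), $\chi(g)-1$ is a unit. In (b), $\chi(g)-1\notin\mm^j$. The map $x_0(h):=(\chi(h)-1)/(\chi(g)-1)$ is an $\OO$-valued cocycle, which reduces to a character as in the statement. Every cocycle $x:\widehat D_v\to M_j$ satisfies $(\chi(g)-1)x(h)=(\chi(h)-1)x(g)$, and hence $x\equiv x(g)x_0\bmod\mm$. In (c), cocycles are homomorphisms. Write $\widehat D_v$ as a product of procyclic groups. The generator of a factor can be sent to a unit of $M_j$ exactly when $q_j$ divides its order.
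\end{proof}

\begin{lemma}\label{lSize}
We have $\sum_v\big(\len\calL_{v,j}-\len H^0(G_v,M_j)\big)=R_1+\dots+R_j$.
\end{lemma}

\begin{proof}
Take $\widehat D_v$-cohomology of $0\to M_{j-1}\xrightarrow{\pi}M_j\to M_1\to0$. This shows that the term at $v$ increases by $\dim W_{v,j}-\dim H^0(G_v,M_1)$ from $j-1$ to $j$. By Lemma \ref{lW}, these increments add up to $R_j$.
\end{proof}

\subsection{The dual conditions}
Let $M_j^*:=\Hom(M_j,\mu_{p^\infty})$, and let $\perp$ refer to local Tate duality. There is an exact sequence
\begin{equation}\label{eDual}
0\longrightarrow M_1^*=M_j^*[\mm]\longrightarrow M_j^*\longrightarrow M_{j-1}^*\longrightarrow0 .
\end{equation}
By functoriality of the pairing, the preimage of $\calL_{v,j}^\perp$ in $H^1(G_v,M_1^*)$ is $W_{v,j}^\perp$, and $\calL_{v,j}^\perp$ maps into $\calL_{v,j-1}^\perp$. For finite $v\nmid p$, the unramified classes for $M_j$ and for $M_j^*$ are exact annihilators of each other. This is true for ramified modules too, by the local Euler characteristic formula.

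\begin{lemma}\label{lDual}
Let $v\notin S$. Then $\calL_{v,j}^\perp$ consists of unramified classes, and it is zero if $v$ is special for $\mm^j$.
\end{lemma}

\begin{proof}
The group $\calL_{v,j}$ contains the unramified classes. Suppose that $v$ is special. A class in $H^1(G_v,M_j)$ is then a homomorphism. It kills wild inertia and the $|I_v|$-th power of a generator of tame inertia, so it factors through $\widehat D_v$.
\end{proof}

\section{Class groups and Selmer groups}\label{sSelmer}
We first give a formula that is valid for every extension. We then evaluate its terms as far as is possible when all types of ramified primes occur.

\subsection{An algebraic formula}
Let $\Sel_j$ and $\Sel_j^*$ be the Selmer groups for the conditions $(\calL_{v,j})_v$ and $(\calL_{v,j}^\perp)_v$. Let $\Gamma$ be the Galois group over $F$ of the maximal everywhere unramified extension of $K$. Then $\Sel_j=H^1(\Gamma,M_j)$. Put
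\[
\calN_j:=\ker\big(H^2(A,M_j)\to H^2(\Gamma,M_j)\big),\qquad h_j:=\len\Hom_A(\CL(K),M_j),\qquad h_0:=0 .
\]
Then $\rk_Ie\CL(K)=h_d-h_{d-1}$.

\begin{prop}\label{pFormula}
For every $K$ we have
\[
h_j=\sum_{i\le j}R_i+\len\Sel_j^*-\len H^0(G_F,M_j^*)+\len\calN_j+(1-\rk_pA)\one[e\textup{ unipotent}].
\]
\end{prop}

\begin{proof}
Inflation-restriction and class field theory give an exact sequence
\[
0\to H^1(A,M_j)\to\Sel_j\to\Hom_A(\CL(K),M_j)\to\calN_j\to0 .
\]
The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} and Lemma \ref{lSize} give
\begin{equation}\label{eGW}
\len\Sel_j-\len\Sel_j^*=\len H^0(A,M_j)-\len H^0(G_F,M_j^*)+\sum_{i\le j}R_i .
\end{equation}
If $e$ is not unipotent, all $H^i(A,M_j)$ vanish. Otherwise $H^0(A,M_j)=M_j[\pi]$ has length $1$. Moreover $\pi$ kills $H^i(A,\OO)$, so $|H^1(A,M_j)|=|H^1(A,\OO)||H^2(A,\OO)|$ is independent of $j$. For $j=1$ it equals $p^{\rk_pA}$.
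\end{proof}

\subsection{\texorpdfstring{Vanishing of $\calN_j$}{Vanishing of N}}
\begin{mydef}
We call $K$ \emph{typical} if for every cyclic subgroup $0\neq C\subseteq A$, every $a\in A$ and every $g\in\Gal(F'/F(\mu_{|C|}))$, there is $v\notin S$ with $I_v=C$, with $D_v=C+\langle a\rangle$ and with Frobenius $g$ in $\Delta$.
\end{mydef}

Let $E$ be an extension of $A$ by $M_j$. Call a pair $(a,b)\in A^2$ \emph{liftable} if it has commuting lifts $\tilde a,\tilde b\in E$ with $\ord(\tilde a)=\ord(a)$. If the class of $E$ lies in $\calN_j$, then $\Gamma\to A$ lifts to $E$. Since $G_v\to\Gamma$ factors through $\widehat D_v$, every pair in $I_v\times D_v$ is then liftable.

\begin{lemma}\label{lSplit}
Let $e$ be unipotent. Let $t\in E$ be a lift of $\tau$, with centralizer $E_t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The automorphisms of the extension permute the lifts of $\tau$ transitively. Hence, if $(a,\tau)$ is liftable, then $a$ has a lift of the same order in $E_t$.
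\item If the preimage of $\ker\chi$ in $E$ is abelian, then so is $E_t$.
\item If all pairs are liftable, then $E$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in M_j$, the cocycle $a\mapsto\frac{\chi(a)-1}{\pi}m$ defines an automorphism that sends $t$ to $mt$. This proves (a). Since $A=\langle\tau\rangle+\ker\chi$, the group $E_t$ is generated by $t$ and elements lying above $\ker\chi$. This proves (b).

In (c), $M_j$ is central in the preimage of $\ker\chi$, so commutators there do not depend on the choice of lifts. This preimage is therefore abelian. By (a) and (b), $E_t$ is an abelian group in which every element of $A$ has a lift of the same order. Lifting a basis of $A$ gives a section.
\end{proof}

It follows that $\calN_j=0$ for typical $K$; for non-unipotent $e$ this is trivial. Part (c) also shows that the group $N_{\mathrm{typical}}(A,M_j)$ of \cite{KL} is always zero.

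\subsection{Abelian classes in the dual Selmer group}
Call a class in $H^1(G_F,M_j^*)$ \emph{abelian} if it vanishes on $G_{KF'}$. For unipotent $e$, let $m_j$ be the minimum of $q_j$ and the orders of the elements of $A$ outside $\ker\chi$. It is a power of $p$, and $m_j\geq p$.

If $F(\mu_{2^\infty})/F$ is not procyclic, write its unique biquadratic subextension as $F(\sqrt{-1},\sqrt{\beta_F})$. For example, $\beta_\Q=2$. We evaluate characters of $G_v$ on $F_v^\times$ through the reciprocity map.

\begin{mydef}\label{dExceptional}
Let $e$ be unipotent. The level $j$ is \emph{exceptional} for $K$ if $p=2$, the extension $F(\mu_{m_j})/F$ is not cyclic, and for every $v\mid2$ the characters in $W_{v,j}$, as listed in Lemma \ref{lW}, vanish at $\beta_F$. We put $\gw_I(K):=1$ if $d$ is the least exceptional level, and $\gw_I(K):=0$ otherwise.
\end{mydef}

As $j$ grows, $m_j$ does not decrease and $W_{v,j}$ does not increase. So every level above an exceptional one is exceptional.

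\begin{prop}\label{pAbelian}
Let $K$ be typical. If $e$ is not unipotent, then $H^0(G_F,M_j^*)=0$ and every abelian class is zero. If $e$ is unipotent, then $H^0(G_F,M_j^*)=\mu_p(F)$, and the abelian classes in $\Sel_j^*$ form a group of length
\[
\one[1<w<m_j]+\one[j\textup{ is exceptional}].
\]
\end{prop}

\begin{proof}
The inertia groups outside $S$ generate $A$, so $\Gal(KF'/F)=A\times\Delta$. The element $\tau$ acts on $M_j^*$ as $\chi(\tau)^{-1}$. This settles the non-unipotent case. In the unipotent case the fixed points of $\tau$ are $M_1^*=\mu_p$, which gives $H^0$.

Let $x$ be a cocycle on $A\times\Delta$ whose class lies in $\Sel_j^*$. By Lemma \ref{lDual} it is unramified outside $S$. Using a prime with $I_v=\langle\tau\rangle$, we may subtract a coboundary to get $x(\tau)=0$. Then $(\tau-1)x(g)=(g-1)x(\tau)=0$, so $x$ takes values in $\mu_p$. The primes with $I_v\subseteq\ker\chi$ show that $x$ vanishes on $\ker\chi$, and hence on $A$. So $x$ is inflated from a unique class $\beta\in H^1(\Delta,\mu_p)$. It remains to count the $\beta$ such that $\beta_v\in W_{v,j}^\perp$ for all $v$.

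If $w=1$, then $H^1(\Delta,\mu_p)=0$. Let $w>1$, so that $\beta$ is a homomorphism. We choose a cyclic subgroup $C$ of order $m_j$ using \eqref{eB}. If $m_j=q_j$, take $C\subseteq B_j$. Otherwise $B_j=\ker\chi$, and we take $C\not\subseteq B_j$. In either case, Lemma \ref{lW} shows that $W_{v,j}$ contains a ramified character when $v\notin S$ and $I_v=D_v=C$. The unramified class $\beta_v$ is orthogonal to this character only if $\beta_v=0$. As $K$ is typical, $\beta$ must factor through $\Gal(F(\mu_{m_j})/F)$. In particular $\beta=0$ if $m_j\le w$.

Suppose that $m_j>w$, and let $\beta$ be any homomorphism $\Gal(F(\mu_{m_j})/F)\to\mu_p$. By Lemma \ref{lW}, the characters in $W_{v,j}$ vanish on all elements of $\widehat D_v$ of order less than $m_j$. This has three consequences.
\begin{itemize}
\item For $v\mid\infty$ we have $W_{v,j}=0$.
\item For finite $v\nmid p$, either $\Nm v\equiv1\bmod m_j$ and $\beta_v=0$, or the $p$-part of $I_v$ has order less than $m_j$ and $W_{v,j}$ is unramified. In both cases $\beta_v\in W_{v,j}^\perp$.
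\item The Kummer class of a primitive $w$-th root of unity lies in $W_{v,j}^\perp$ for all $v$.
\end{itemize}
This Kummer class is nonzero, and it spans $\Hom(\Gal(F(\mu_{m_j})/F),\mu_p)$ if the Galois group is cyclic. Otherwise $p=w=2$, and the classes of $-1$ and $\beta_F$ form a basis. The class of $\beta_F$ satisfies the conditions above $2$ exactly when $j$ is exceptional.
\end{proof}

\subsection{An envelope for the dual Selmer group}
Put $\psi:=\varphi\bmod B_j$. Let $\Xi_j\subseteq H^1(G_F,M_j^*)$ consist of the classes that are unramified outside $S$ and trivial at every prime of $\Ram(\psi)$. Let $\Xi_j^0\subseteq\Xi_j$ consist of those that come from $H^1(G_F,M_1^*)$. Both groups depend only on $\psi$.

Recall that $K'=K^{B_1}$. Let $\calP$ be the set of primes $v\notin S$ that split completely in $K'(\mu_p)$. For $v\in\calP$, the space $H^1(G_v,M_1^*)$ has dimension $2$.

\begin{mydef}
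Let $T\subseteq\calP$ be finite, and choose a line $\Lambda_v\subseteq H^1(G_v,M_1^*)$ for each $v\in T$. Let $Z(T,\Lambda)$ be the space of $x\in H^1(G_F,M_1^*)$ that are unramified outside $S\cup T$ and satisfy $x_v\in\Lambda_v$ for $v\in T$. Let $z(\varphi)$ be the maximum of $\dim Z(T,\Lambda)$ over all $T\subseteq\calP\cap\Ram(\varphi)$ and all $\Lambda$.
\end{mydef}

\begin{lemma}\label{lEnvelope}
We have $\Sel_j^*\subseteq\Xi_j$, $\dim\Xi_j^0\le z(\varphi)$ and $\len\Xi_j\le jz(\varphi)$.
\end{lemma}

\begin{proof}
Let $v\in\Ram(\psi)$ and let $\sigma$ generate tame inertia at $v$. Then $\chi(\sigma)\ne1$, so every cocycle $x:G_v\to M_j$ has $x(\sigma^{|I_v|})=\nu(\varphi(\sigma))x(\sigma)=0$. Hence $\calL_{v,j}=H^1(G_v,M_j)$. Together with Lemma \ref{lDual}, this gives the inclusion.

For $i\le j$, define $\Xi_{j,i}\subseteq H^1(G_F,M_i^*)$ by the same conditions as $\Xi_j$. By \eqref{eDual}, the kernel of $\Xi_{j,i}\to\Xi_{j,i-1}$ is the image of the space $Z$ of classes in $H^1(G_F,M_1^*)$ that map into $\Xi_{j,i}$. It suffices to show that $\dim Z\le z(\varphi)$. Let $x\in Z$ and $v\notin S$.

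If $v\notin\Ram(\psi)$, then $\calT_v$ acts trivially on $M_i^*$, so $x_v$ is unramified. If $D_v\not\subseteq B_1$, then $\calL_{v,1}=0$, so all of $H^1(G_v,M_1^*)$ is unramified by Lemma \ref{lDual}. In the remaining case $D_v\subseteq B_1$ and $\chi(I_v)$ is a nontrivial $p$-group, so $v\in\calP$. Here $x_v\in W_{v,i}^\perp$, which is contained in a line because $W_{v,i}\ne0$.
\end{proof}

\section{Equidistribution results}\label{sAnalytic}
The aim of this section is the sieve bound in Proposition \ref{pSieve}. From now on $X$ is large and $\lambda:=\log\log X$.

\subsection{Counting abelian extensions}
Let $\FF_v$ be the residue field at $v\notin S$. By class field theory, $\varphi$ induces a homomorphism $\varphi_v:\FF_v^\times\to A$ with image $I_v$. The tuple $(\varphi_v)_{v\notin S}$ determines $\varphi$ up to $O(1)$ choices. The possible $\varphi_v$ correspond to the $a\in A$ with $\ord(a)\mid\Nm v-1$. In particular, $O(|A|^{|P|})$ homomorphisms have $\Ram(\varphi)=P$. Wood \cite[Theorem 3.1]{Wood} proved that
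\begin{equation}\label{eWood}
\#\calF(X)\asymp X(\log X)^{b(A)-1},\qquad b(A):=\sum_{0\ne a\in A}\frac1{[F(\mu_{\ord(a)}):F]}.
\end{equation}
The generators of each nontrivial cyclic subgroup together contribute at least $1$ to $b(A)$. So we may always discard $O(X/\log X)$ extensions.

We also use a standard bound for multiplicative functions \cite[Theorem 01]{HT}. If $f\geq0$ is a bounded function on the primes of $F$ and $Y\ge1$, then
\begin{equation}\label{eHT}
\sum_{\Nm P\le Y}\ \prod_{v\in P}f(v)\ll\frac Y{\log3Y}\exp\Big(\sum_{\Nm v\le Y}\frac{f(v)}{\Nm v}\Big).
\end{equation}
The constant depends only on $F$ and the bound for $f$.

\subsection{A Chebotarev theorem for most extensions}
In this subsection $L/F$ denotes a Galois extension of degree at most $n_0:=|A|^2|M_d|$. Its absolute discriminant satisfies $\disc L\le(2\Nm\Ram(L))^{O(1)}$.

\begin{theorem}[{Lemke Oliver--Smith \cite[Definition 1.8, Theorem 1.9]{LOS}}]\label{tLOS}
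For each $\epsilon_0>0$ there are $c_1,c_2>0$ and a set $\mathcal B$ of such extensions, with $O(Y^{\epsilon_0})$ members of discriminant at most $Y$, such that the following holds. If $L\ne F$ is not in $\mathcal B$ and $\rho$ is a faithful irreducible character of $\Gal(L/F)$, then
\begin{equation}\label{eCheb}
\sum_{\Nm v\le Y}\rho(\Frob_v)\ll Y\exp(-c_1\sqrt{\log Y})
\end{equation}
for all $Y\ge(\log\disc L)^{c_2}$. The sum is over the primes unramified in $L$.
\end{theorem}

Fix $\epsilon_0$ so small that $O(Y^{1/4})$ members of $\mathcal B$ have $\Nm\Ram(L)\le Y$. Call a set $P$ of primes outside $S$ \emph{regular} if $\Nm P\le X$, and if every $L\in\mathcal B$ with $\Ram(L)\subseteq P$ has $\Nm\Ram(L)\le(\log X)^{2|A|+2}$. Subsets of regular sets are regular.

\begin{lemma}\label{lRegular}
The set $\Ram(\varphi)$ is regular for almost all $\varphi$.
\end{lemma}

\begin{proof}
We use $1\le X/\Nm\Ram(\varphi)$ and $|A|^{|P|}\ll(\Nm P)^{1/4}$. The number of exceptions is
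\[
\ll X\prod_{\Nm v\le X}\Big(1+\frac{|A|}{\Nm v}\Big)\sum_{\substack{L\in\mathcal B\\ \Nm\Ram(L)>(\log X)^{2|A|+2}}}(\Nm\Ram(L))^{-3/4}\ll\frac X{\log X}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lCheb}
Fix $0<\eta<1$ and put $y:=\exp((\log X)^\eta)$. Let $P$ be regular, let $\Ram(L)\subseteq P$, and let $g$ be a class function on $\Gal(L/F)$ with mean $\bar g$. Then, for all $Y\ge y$,
\[
\sum_{y<\Nm v\le Y,\ v\notin P}\frac{g(\Frob_v)-\bar g}{\Nm v}\ll_\eta\frac{\max|g|}{\log X}.
\]
\end{lemma}

\begin{proof}
Expand $g-\bar g$ in irreducible characters and pass to subfields. We may then assume that $g=\rho$ is faithful and irreducible, and that $L\neq F$. The primes in $P$ contribute $O(y^{-1}\log X)$. By partial summation it suffices to prove \eqref{eCheb}, with some $c_1>0$, for $Y\ge y$.

If $L\notin\mathcal B$, this is Theorem \ref{tLOS}, because $\log\disc L\ll\log X$. If $L\in\mathcal B$, then $\disc L\le(\log Y)^{O(1/\eta)}$. In this range the Chebotarev theorem of Lagarias and Odlyzko \cite{LagO} gives \eqref{eCheb} up to a term $O(Y^{\beta})$, where $\beta$ is a possible exceptional zero of $\zeta_L$. By Stark \cite[Lemma 8]{Stark} and Siegel's theorem, $1-\beta\gg_\epsilon(\disc L)^{-\epsilon}$ for all $\epsilon>0$. So $1-\beta\gg(\log Y)^{-1/2}$, which is enough.
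\end{proof}

\subsection{A sieve with a fixed quotient}
\begin{prop}\label{pSieve}
Fix a subgroup $0\ne A_0\subseteq A$ and a number $0<\kappa\le1$. Let $\Psi$ be a set of surjections $\psi:G_F\to A/A_0$ with $\Ram(\psi)$ regular. For each $\psi\in\Psi$, suppose that we are given
\begin{itemize}
\item a Galois extension $L_\psi/F$ of degree at most $n_0$, with $F'\subseteq L_\psi$ and $\Ram(L_\psi)\subseteq\Ram(\psi)$;
\item a class function $g_{\psi,C}:\Gal(L_\psi/F)\to[0,|k|]$ for each cyclic subgroup $0\ne C\subseteq A_0$.
\end{itemize}
Assume that the mean of $g_{\psi,C}$ over $\Gal(L_\psi/F(\mu_{|C|}))$ is at most $1$ for all $C$, and at most $1-\kappa$ for some $C$. Then, uniformly in these data,
\[
\sum_{\psi\in\Psi}\ \sum_{\substack{\varphi\in\calF(X)\\ \varphi\bmod A_0=\psi}}\ \prod_{\substack{v\notin S\\0\ne I_v\subseteq A_0}}g_{\psi,I_v}(\Frob_v)\ll\frac{\#\calF(X)}{(\log X)^{\kappa/2}}.
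\]
\end{prop}

\begin{proof}
Fix $P=\Ram(\psi)$ and $(\varphi_v)_{v\in P}$. This leaves $O(1)$ choices for $\psi$; fix one. The sum over the remaining $\varphi_v$ is bounded by a constant times the left side of \eqref{eHT}, with $Y=X/\Nm P$ and
\[
f(v):=\one[v\notin S\cup P]\sum_{\substack{0\ne a\in A_0\\ \ord(a)\mid\Nm v-1}}g_{\psi,\langle a\rangle}(\Frob_v).
\]
The sum over $a$ is a bounded class function of $\Frob_v$, of mean at most $b(A_0)-\kappa$. Apply Lemma \ref{lCheb} with a small $\eta$, and bound the primes of norm at most $y$ trivially. This gives
\[
\sum_{\Nm v\le Y}\frac{f(v)}{\Nm v}\le(b(A_0)-\kappa)\log\log3Y+\frac{\kappa\lambda}4+O(1).
\]
By \eqref{eHT} again, there are $O(2^ii^{b(A)-b(A_0)-1})$ choices of $P$ and $(\varphi_v)_{v\in P}$ with $2^{i-1}\le\Nm P<2^i$. With $n:=\lfloor\log X/\log2\rfloor+1$, the total is
\[
\ll X(\log X)^{\kappa/4}\sum_{i=1}^n\frac{i^{b(A)-b(A_0)}(n+1-i)^{b(A_0)-\kappa}}{i(n+1-i)}\ll\lambda X(\log X)^{b(A)-1-3\kappa/4},
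\]
since both exponents in the numerator are nonnegative. Now use \eqref{eWood}.
\end{proof}

We write $K_\psi$ for the field cut out by $\psi$.

\begin{corollary}\label{cTypical}
Almost all $K$ are typical.
\end{corollary}

\begin{proof}
By Lemma \ref{lRegular} we may assume that $\Ram(\varphi)$ is regular. Let $C\ne0$ be cyclic. We apply Proposition \ref{pSieve} twice with $A_0=C$, giving the proper subgroups of $C$ the weight $1$.

First take $L_\psi=F'$ and $g_{\psi,C}=0$. It follows that for almost all $K$ every $C$ is an inertia group outside $S$, and hence $K\cap F'=F$. Next restrict to those $\psi$ with $K_\psi\cap F'=F$, and take $L_\psi=K_\psi F'$. Given $a\in A$ and $g\in\Gal(F'/F(\mu_{|C|}))$, let $g_{\psi,C}$ be $0$ at $(a,g)\in A/C\times\Delta$ and $1$ elsewhere. We may take $\kappa=|A|^{-2}$. So almost all $K$ have a prime $v\notin S$ with $I_v=C$ and Frobenius $(a,g)$.
\end{proof}

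\section{Proof of the main theorems}\label{sMain}
We show that the envelope is small, and then that the special primes remove all of its classes that are not abelian.

\subsection{The size of the envelope}
\begin{prop}\label{pSmall}
Let $\epsilon>0$. Almost all $\varphi\in\calF(X)$ satisfy $z(\varphi)\le\rk_\mm e\CL(K')+\epsilon\lambda$.
\end{prop}

\begin{proof}
The dual Selmer group of $Z(\varnothing)$ consists of the classes in $H^1(G_F,M_1)$ that are trivial on $S$ and unramified elsewhere. It injects into $\Hom_A(\CL(K'),M_1)$, because $p\nmid[K':F]$. So the Greenberg--Wiles formula gives $\dim Z(\varnothing)\le\rk_\mm e\CL(K')+O(1)$. Put $m:=\lfloor\epsilon\lambda/4\rfloor$. It suffices to bound the number of $\varphi$ with $z(\varphi)\ge\dim Z(\varnothing)+3m$ and $\Ram(\varphi)$ regular.

\paragraph{Step 1: small primes.} Let $y=\exp((\log X)^\eta)$. For any fixed $u>1$, the number of $\varphi$ for which $\Ram(\varphi)$ has at least $m$ primes of norm at most $y$ is
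\[
\ll Xu^{-m}\prod_{\Nm v\le y}\Big(1+\frac{u|A|}{\Nm v}\Big)\prod_{\Nm v\le X}\Big(1+\frac{|A|}{\Nm v}\Big)\ll X(\log X)^{|A|+u|A|\eta-(\epsilon/4)\log u}.
\]
This is $O(X/\log X)$ if we take $u$ large and then $\eta$ small. We discard these $\varphi$.

\paragraph{Step 2: adding one prime.} Let $v\in\calP-T$. The spaces $Z(T,\Lambda)$ and $Z(T\cup\{v\},\Lambda)$ contain the same classes with $x_v=0$, and these have codimension at most $1$ in the second space. So adding $v$ raises the dimension by at most $1$. It raises the dimension only if $Z(T,\Lambda)$ restricts to zero at $v$.

Fix $\psi=\varphi\bmod B_1$, and hence $K'$, $M_1^*$ and $\calP$. Suppose that $\Ram(\psi)\cup T$ is regular and that $Z=Z(T,\Lambda)$ has dimension at least $m$. We claim that, for large $X$,
\begin{equation}\label{eRare}
\sum_{\substack{v\in\calP-T\\y<\Nm v\le X}}\frac{\one[Z\text{ restricts to zero at }v]}{\Nm v}\le1 .
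\end{equation}
Restriction at $v$ maps $Z$ linearly to the line of unramified classes. Hence
\[
\Big(1-\frac1{|k|}\Big)\one[Z\text{ restricts to zero at }v]=\frac1{|Z|}\sum_{x\in Z}\Big(\one[x_v=0]-\frac1{|k|}\Big).
\]
The degree of $K'(\mu_p)/F$ is prime to $p$ and $M_1^*$ is irreducible. So each $x\ne0$ restricts to a surjection $G_{K'(\mu_p)}\to M_1^*$. Its kernel defines a Galois extension $L/F$ with $\Ram(L)\subseteq\Ram(\psi)\cup T$. The function $\one[v\in\calP](\one[x_v=0]-1/|k|)$ is a class function of $\Frob_v\in\Gal(L/F)$ with mean zero. By Lemma \ref{lCheb}, the sum in \eqref{eRare} is $O(\lambda|k|^{-m}+1/\log X)$. This proves the claim.

\paragraph{Step 3: counting.} Take one of the remaining $\varphi$, and remove the small primes from a set attaining $z(\varphi)$. We obtain $T\subseteq\calP\cap\Ram(\varphi)$, with all norms above $y$, and lines $\Lambda$ such that $\dim Z(T,\Lambda)\ge\dim Z(\varnothing)+2m$. Take any ordering $v_1,\dots,v_n$ of $T$. By Step 2, there are $m$ indices $i$ such that $Z(\{v_1,\dots,v_{i-1}\},\Lambda)$ has dimension at least $m$ and restricts to zero at $v_i$.

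For fixed $\psi$, we sum $|A|^{|T|}/\Nm T$ over all sets $T$ that arise. Number the $|k|+1$ lines at each prime of $\calP$. Fix $n$, the numbers of the $n$ lines, and the $m$ indices. Then sum over $v_n,v_{n-1},\dots,v_1$ in this order. By \eqref{eRare}, each of the $m$ chosen indices contributes a factor at most $1$. Every other index contributes at most $\sum_{\Nm v\le X}1/\Nm v\le2\lambda$. Each $T$ has $n!$ orderings, so
\[
\sum_T\frac{|A|^{|T|}}{\Nm T}\le\sum_{n\ge m}\frac{|A|^n(|k|+1)^n2^n}{n!}(2\lambda)^{n-m}\le(2\lambda)^{-m}(\log X)^{4|A|(|k|+1)} .
\]
Finally write $\Ram(\varphi)$ as a disjoint union $\Ram(\psi)\cup T\cup Q$. The number of $\varphi$ is
\[
\ll X\sum_\psi\frac{|A|^{|\Ram(\psi)|}}{\Nm\Ram(\psi)}\sum_Q\frac{|A|^{|Q|}}{\Nm Q}\sum_T\frac{|A|^{|T|}}{\Nm T}\ll X(\log X)^{O(1)}(2\lambda)^{-m},
\]
where all primes have norm at most $X$. The last factor is smaller than any fixed power of $1/\log X$.
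\end{proof}

\subsection{Sieving by special primes}
Let $s_j$ be the number of primes outside $S$ that are special for $\mm^j$. Then $R_j=s_j+O(1)$ and $s_j\ge s_d$.

\begin{prop}\label{pKill}
Let $0<\epsilon\le1$, and put $u:=|k|^{1-\epsilon}$ and $\kappa:=(1-|k|^{-\epsilon})/|A|$. Let $\Xi$ stand for either $\Xi_j$ or $\Xi_j^0$. Almost all $\varphi\in\calF(X)$ have the following property: if $|\Xi|\le u^{s_j}(\log X)^{\kappa/4}$, then every class in $\Xi\cap\Sel_j^*$ is abelian.
\end{prop}

\begin{proof}
We may assume that $\Ram(\varphi)$ is regular. Recall that $\Xi$ depends only on $\psi=\varphi\bmod B_j$. Let $\Xi'\subseteq\Xi$ be the set of classes that are nonzero on $G_{K_\psi F'}$. It contains all classes of $\Xi$ that are not abelian. So the number of exceptions is at most
\begin{equation}\label{eExceptions}
(\log X)^{\kappa/4}\sum_\psi\frac1{|\Xi|}\sum_{x\in\Xi'}\ \sum_{\substack{\varphi\in\calF(X)\\\varphi\bmod B_j=\psi}}u^{s_j}\one[x\in\Sel_j^*].
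\end{equation}
For each $\psi$ with $\Xi'\neq\varnothing$, choose the $x$ that makes the inner sum largest. Let $L_\psi$ be the extension of $K_\psi F'$ cut out by $x$. It is Galois over $F$ of degree at most $n_0$, and $\Ram(L_\psi)\subseteq\Ram(\psi)$.

Let $0\neq C\subseteq B_j$ be cyclic. If $q_j\nmid|C|$, put $g_{\psi,C}:=1$. If $q_j\mid|C|$, the group $G_C:=\Gal(L_\psi/K_\psi(\mu_{|C|}))$ acts trivially on $M_j^*$, and $x$ restricts to a nonzero equivariant homomorphism on it. Put
\[
g_{\psi,C}(h):=\begin{cases}u\cdot\one[x(h)=0]&\text{if }h\in G_C,\\1&\text{otherwise.}\end{cases}
\]
The image $x(G_C)$ is $G_F$-stable. Since the cyclotomic character takes values in $\Z_p^\times$, this image is an $\OO$-module, and so has at least $|k|$ elements. Hence $g_{\psi,C}$ has mean at most $|k|^{-\epsilon}$ on $G_C$, and at most $1-\kappa$ on $\Gal(L_\psi/F(\mu_{|C|}))$. A subgroup $C$ of this second kind exists by \eqref{eB}.

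A prime $v\notin S$ with $I_v=C$ is special exactly when $q_j\mid|C|$ and $\Frob_v\in G_C$. If $x\in\Sel_j^*$, then $x_v=0$ at these primes by Lemma \ref{lDual}, and so $\prod_vg_{\psi,I_v}(\Frob_v)=u^{s_j}$. Proposition \ref{pSieve} with $A_0=B_j$ now bounds \eqref{eExceptions} by $O(\#\calF(X)(\log X)^{-\kappa/4})$.
\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{tMain}]
Here $K'=F$. Take $\epsilon=1$ in Proposition \ref{pKill}. By Lemma \ref{lEnvelope}, and Proposition \ref{pSmall} with a small parameter, almost all $\varphi$ satisfy $|\Xi_j|\le(\log X)^{\kappa/4}$ for all $j\le d$. So, for almost all $K$, every class in every $\Sel_j^*$ is abelian. By Corollary \ref{cTypical} we may also assume that $K$ is typical, so that $\calN_j=0$. Propositions \ref{pFormula} and \ref{pAbelian} give
\[
h_j=\sum_{i\le j}R_i-\rk_pA+\one[w<m_j]+\one[j\text{ is exceptional}]\qquad(1\le j\le d).
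\]
We have $w<m_j$ if and only if $\chi(A[w])=1$ and $\mm^j\subseteq w\mm$. The theorem follows on forming $h_d-h_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tGeneral}]
Apply Proposition \ref{pSmall} with parameter $\epsilon'$. By Lemma \ref{lEnvelope}, for almost all $K$ the hypothesis implies
\[
\dim\Xi_j^0\le(1-\epsilon)s_j+2\epsilon'\lambda+O(1)\qquad(1\le j\le d).
\]
If $\epsilon'$ is small, this is within the range of Proposition \ref{pKill}. We may assume that $K$ is typical, so that abelian classes are zero. Hence $\Xi_j^0\cap\Sel_j^*=0$. This intersection is the kernel of $\Sel_j^*\to\Sel_{j-1}^*$, so all $\Sel_j^*$ vanish by induction. Propositions \ref{pFormula} and \ref{pAbelian} give $h_j=\sum_{i\le j}R_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cQ}]
For odd $p$ we have $w=1$. All inertia groups are cyclic, so $R_I(K)=s-1$.

For $p=2$ we have $w=2$, and it remains to find the exceptional levels. They must have $m_j\ge8$, that is, $\chi(A[4])=1$ and $\mm^j\subseteq4\mm$. Assume this, so that $B_j=\ker\chi$. If $\chi(D_2)=1$, then $W_{2,j}$ contains the unramified quadratic character, which is nonzero at $\beta_\Q=2$. Otherwise $W_{2,j}$ is spanned by the character of the quadratic subextension of $K^{\ker\chi}\Q_2/\Q_2$. This character vanishes at $-1$, because $\chi(A[2])=1$. It vanishes at $2$ as well exactly when the subextension is $\Q_2(\sqrt2)$. This condition does not depend on $j$.
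\end{proof}

\section{The optimal lower bound}\label{sSharp}
We now prove Theorem \ref{tSharp}, so $F=\Q$, $p$ is odd and $A$ is a $p$-group. Since $p$ is odd, $\chi(a)-1$ is a proper divisor of $p$ when $\chi(a)\ne1$. So the first two cases in the definition of $c$ are disjoint, and $B=\ker\chi$ when $I=(q)$. In the three cases, let $H$ be $B$, $B[q]$ and $0$ respectively. Put
\[
V:=\{\alpha\in\Hom(A,\FF_p):\alpha(\tau)=0\},\qquad V_H:=\{\alpha\in V:\alpha(H)=0\}.
\]
Then $\dim V/V_H=c-1$. We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Proof of the inequality}
Let $T$ be the set of all primes ramified in $K$. For $v\in T$, the maximal pro-$p$ quotient of $G_v$ is generated by an inertia element $\sigma_v$ and a Frobenius lift $\tau_v$. The Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $T$ is generated by the $\sigma_v$, subject only to the tame relations at $v\ne p$ \cite[Section 11.4]{Koch}. Hence the maximal pro-$p$ quotient of $\Gamma$ has the presentation
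\[
\big\langle\,\sigma_v\ (v\in T)\ \big|\ \sigma_v^{|I_v|},\ [\sigma_v,\tau_v]\ (v\in T)\,\big\rangle,
\]
where the $\tau_v$ are written as pro-$p$ words in the generators. Let $\Gamma'$ be the pro-$p$ group obtained by omitting the relations at the special primes. Let $J$ be the kernel of $\Gamma'\to A$, and let $t\in\Gamma'$ lift $\tau$. An $\OO$-valued cocycle $x$ on the free group satisfies
\begin{equation}\label{eFox}
x(\sigma_v^{|I_v|})=\nu(\varphi(\sigma_v))x(\sigma_v),\qquad x([\sigma_v,\tau_v])=(1-\chi(\tau_v))x(\sigma_v)+(\chi(\sigma_v)-1)x(\tau_v).
\end{equation}
The vanishing of both expressions is a single linear condition. Indeed, the first is zero if $\chi(\sigma_v)\neq1$, and both are multiples of $x(\sigma_v)$ otherwise. So the cocycles on $\Gamma'$ with $x(t)=0$ form a module of rank at least $s-1$. They satisfy $x([t,g])=\pi x(g)$, so they restrict injectively to $J$. Therefore $Y:=\Hom_A(J,\OO)$ is free of rank at least $s-1$.

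For $f\in Y$, the map $x_f(g):=f([t,g])$ is a cocycle on $\Gamma'$ that extends $\pi f$. Its reduction modulo $\mm$ is an element $\alpha_f\in V$. The $f$ with $\alpha_f\in V_H$ form a subspace of $Y/\pi Y\subseteq\Hom(J,\FF_p)$ of dimension at least $s-c$. We will show that this subspace lies in the image of
\[
\Hom_A(\CL(K),M_d)\longrightarrow\Hom_A(\CL(K),\FF_p).
\]
This image has dimension $\rk_Ie\CL(K)$, so the inequality will follow.

Take such an $f$, and apply \eqref{eFox} to $x_f$ at a special prime $v$. The three coefficients lie in $I$. The last two can generate $I$ only in the first case of the theorem, and then $D_v\subseteq H$. The first can generate $I$ only if $I=(q)$ and $I_v\subseteq B[q]$. Unless $I=(p)$ and $A[p]\subseteq B$, both values in \eqref{eFox} therefore lie in $\pi I$. Then $f\bmod I$ kills the omitted relations, and so factors through $\CL(K)$.

Suppose that $I=(p)$ and $A[p]\subseteq B$. If $v$ is not special and $|I_v|=p$, then \eqref{eFox} gives $x_f(\sigma_v)=0$. So $\alpha_f$ lifts to a homomorphism $y:\Gamma'\to\Z/p^2\Z$. On $J$ it has the form $py'$ with $y':J\to\FF_p$. The map $(p/\pi)y':J\to M_d$ is $A$-equivariant and vanishes modulo $\mm$. By \eqref{eFox}, it agrees with $f\bmod I$ on the omitted relations. So $f-(p/\pi)y'$ factors through $\CL(K)$, as required.

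\subsection{Extensions with prescribed ramification types}
Given any elements $c_{ih}\in\Z/|A|\Z$ for $1\le i\ne h\le n$, there are distinct primes $v_1,\dots,v_n\equiv1\bmod|A|$ and surjective characters $\theta_h:(\Z/v_h\Z)^\times\to\Z/|A|\Z$ with $\theta_h(v_i)=c_{ih}$. To see this, argue by induction. Over $F'$, the Kummer extension generated by the $|A|$-th roots of $v_1,\dots,v_{n-1}$ is linearly disjoint from the field cut out by $\theta_1,\dots,\theta_{n-1}$, since complex conjugation acts on the two Galois groups by $-1$ and $1$. Both have degree $|A|^{n-1}$. Chebotarev's theorem gives a positive density of choices for $v_n$, with $\theta_n$ a power residue symbol.

For $a_h\in A$, the homomorphism $\varphi=\sum_h\theta_ha_h$ has
\[
I_{v_i}=\langle a_i\rangle,\qquad D_{v_i}=\langle a_i,b_i\rangle,\qquad\text{where }b_i:=\sum_{h\ne i}c_{ih}a_h .
\]
We call $(a_i,b_i)$ the \emph{type} of $v_i$.

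Suppose that $d\ge2$, so that $B\ne A$ and the elements outside $B$ generate $A$. Taking these elements as the $a_i$ gives $\gg X/\log X$ members of $\calF(X)$ with no special primes. For these fields the formula of Corollary \ref{cQ}(i) would give a negative rank. This proves the last assertion of Theorem \ref{tSharp}.

\subsection{Cases of equality}
If $d=1$ or $c=1$, equality holds for almost all $K$ by Corollary \ref{cQ}. So assume that $d\ge2$ and that we are in one of the first two cases. Call a pair $(a,b)$ with $a\ne0$ \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $a,b\in B$ and $q\mid\ord(a)$;
\item $a\notin B$ and $b=0$;
\item $a\in pA\cap\ker\chi$ and $b=\tau$.
\end{enumerate}
A prime of admissible type is special exactly in case (1).

List every admissible pair twice as $(a_i,b_i)$. For each non-special index $i$, append an index $i'$ with a pair of the form (1), and set $c_{hi'}:=\one[h=i]$ for all $h\neq i'$. The $a_h$ in the original list generate $A$ even if one is omitted. So we can choose the other $c_{ih}$ to make each $v_i$ have type $(a_i,b_i)$. This gives infinitely many fields $K$, and we show that each of them has $\rk_Ie\CL(K)\le s-c$.

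Let $\beta\in\Q^\times/\Q^{\times p}$ lie in $W_{v,j}^\perp$ for all $v$. At unramified primes $W_{v,j}$ is the line of unramified characters, and at special primes it is everything. So $\beta$ is a product of powers of the non-special $v_h$, and it is a $p$-th power at every $v_{i'}$. By the choice of $c_{hi'}$, it is trivial. Induction with \eqref{eDual} gives $\Sel_j^*=0$ for $j\le d$. Also $H^0(G_\Q,M_j^*)=0$, so Proposition \ref{pFormula} gives
\begin{equation}\label{eDefect}
\rk_Ie\CL(K)=s-1+\len\calN_d-\len\calN_{d-1}.
\end{equation}
Let $E$ be an extension of $A$ by $M_j$, and let $t$ lift $\tau$. The commutator pairing of the central extension $E/\mm M_j$ gives an element $a\mapsto[t,\tilde a]\bmod\mm$ of $V$. This defines homomorphisms $\rho_j:\calN_j\to V$. The next three claims show that $\len\calN_{d-1}-\len\calN_d\ge\dim V/V_H=c-1$. By \eqref{eDefect}, they complete the proof.

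\paragraph{Claim 1: $\rho_{d-1}$ is surjective.}
Consider the Selmer group in $H^1(G_\Q,\FF_p)$ with conditions $W_{v,d}$. We have just seen that its dual vanishes, so it has dimension $1+R_d$. It contains the image of $\Sel_d$. By the long exact sequence for $\Gamma$ and \eqref{eGW}, that image has dimension $\len\Sel_d-\len\Sel_{d-1}+1=1+R_d$. So the two groups coincide.

Lemma \ref{lW} shows that every $\alpha\in V$ lies in $W_{v,d}$ at unramified primes and at primes of admissible type. Hence $\alpha$ lifts to a cocycle $x:\Gamma\to M_d$. After subtracting a coboundary, $x(t)=0$ for a lift $t\in\Gamma$ of $\tau$. Push out the extension $\Gamma\to A$ along $x/\pi:\ker(\Gamma\to A)\to M_{d-1}$. The resulting class lies in $\calN_{d-1}$, and it maps to $\alpha$ because $x([t,g])=\pi x(g)$.

\paragraph{Claim 2: $\rho_d(\calN_d)\subseteq V_H$.}
Let $E$ represent a class in $\calN_d$, so that all admissible pairs are liftable. In cases (1) and (2) we have $\nu(a)\in I$, so every lift of $a$ has the same order as $a$. The elements of $B$ of order divisible by $q$ generate $B$. Hence the preimage $\widetilde B$ of $B$ is abelian, and we write it additively. Conjugation by $t$ acts on it, and
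\[
(t^n-1)\tilde b=\frac{\chi(\tau)^n-1}{\pi}\,[t,\tilde b]\qquad(\tilde b\in\widetilde B).
\]
We must show that $[t,\tilde b]$ is not a unit of $M_d$ when $b\in H$.

Suppose that $I=(\chi(a)-1)$, and write $\chi(a)=\chi(\tau)^n$. Then $t^n\in\widetilde B$, so $(t^n-1)\tilde b=0$. Thus $\mm^{d-1}$ kills $[t,\tilde b]$.

Suppose that $I=(p)$. Take $a\in A[p]-B$ and $b\in B[p]$. The elements $\tilde a$, $\tilde b$ and $\tilde b\tilde a$ all have trivial $p$-th power. Expanding $(\tilde b\tilde a)^p$ gives
\[
0=\sum_{i=0}^{p-1}\frac{\chi(a)^i-1}{\pi}\,[t,\tilde b]=-\frac p\pi\,[t,\tilde b].
\]

Suppose that $I=(q)$ with $q>p$. It suffices to treat $b\in B$ of order exactly $q$. The pair $(pb,\tau)$ is admissible. By Lemma \ref{lSplit}(a), there is $m\in M_d$ such that $p\tilde b+m$ has order $q/p$ and commutes with $t$. Since $q\tilde b=0$, the first property gives $m\in pM_d$. The second gives $p[t,\tilde b]=-\pi m\in p\mm M_d$. As $pM_d\ne0$, the claim follows.

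\paragraph{Claim 3: $|\ker\rho_d|\le|\ker\rho_{d-1}|$.}
Let $\calN^{\mathrm{ab}}\subseteq\calN_1$ consist of the classes whose extension group is abelian. Pushing out along $\FF_p\cong M_j[\mm]$ maps $\calN^{\mathrm{ab}}$ into $\ker\rho_j$. This map is injective, because the original extension is recovered as $E_t$, independently of $t$ by Lemma \ref{lSplit}(a). It suffices to show that it is onto for $j=d$.

Let $E$ represent a class in $\ker\rho_d$. Every commutator $[t,g]$ lies in $\pi M_d=[t,M_d]$. So $E_t$ is an extension of $A$ by $M_d[\mm]$, and $E$ is its pushout. It is abelian by Lemma \ref{lSplit}(b). Each $a_h$ has a lift $\tilde a_h\in E_t$ of the same order: in cases (1) and (2) any lift works, and in case (3) we use Lemma \ref{lSplit}(a). Then $\sum_h\theta_h\tilde a_h$ is a lift of $\varphi$ to $E_t$ that factors through $\Gamma$. Hence the class of $E_t$ lies in $\calN^{\mathrm{ab}}$. \qed

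\begin{thebibliography}{99}
\bibitem{FKP} \'E. Fouvry, P. Koymans and C. Pagano. On the $4$-rank of class groups of Dirichlet biquadratic fields. \emph{J. Inst. Math. Jussieu} 21 (2022).
\bibitem{FL} S. Friedland and R. Loewy. On the minimum rank of a graph over finite fields. arXiv:1006.0770.
\bibitem{Gerth} F. Gerth III. Extension of conjectures of Cohen and Lenstra. \emph{Exposition. Math.} 5 (1987).
\bibitem{HT} R. R. Hall and G. Tenenbaum. \emph{Divisors}. Cambridge University Press, 1988.
\bibitem{KMR} Z. Klagsbrun, B. Mazur and K. Rubin. A Markov model for Selmer ranks in families of twists. \emph{Compos. Math.} 150 (2014).
\bibitem{Koch} H. Koch. \emph{Galois theory of $p$-extensions}. Springer, 2002.
\bibitem{KL} P. Koymans and Y. Liu. Statistics of bad parts of class groups. arXiv:2512.22849.
\bibitem{KMS} P. Koymans, A. Morgan and H. Smit. The $4$-rank of class groups of $K(\sqrt n)$. arXiv:2101.03407.
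\bibitem{KP} P. Koymans and C. Pagano. On the distribution of $\mathrm{Cl}(K)[l^\infty]$ for degree $l$ cyclic fields. arXiv:1812.06884.
\bibitem{KS} P. Koymans and A. Smith. Tamagawa ratios and unbounded Selmer moments. arXiv:2606.31649.
\bibitem{LagO} J. C. Lagarias and A. M. Odlyzko. Effective versions of the Chebotarev density theorem. In \emph{Algebraic number fields}, Academic Press, 1977, 409--464.
\bibitem{LOS} R. J. Lemke Oliver and A. Smith. Faithful Artin induction and the Chebotarev density theorem. arXiv:2405.08383.
\bibitem{Liu} Y. Liu. On the distribution of class groups of abelian extensions. arXiv:2411.19318.
\bibitem{MP} A. Morgan and R. Paterson. On $2$-Selmer groups of twists after quadratic extension. \emph{J. Lond. Math. Soc.} 105 (2022).
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.
\bibitem{Smith} A. Smith. The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II. arXiv:2207.05674 and arXiv:2207.05143.
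\bibitem{Stark} H. M. Stark. Some effective cases of the Brauer--Siegel theorem. \emph{Invent. Math.} 23 (1974).
\bibitem{SD} P. Swinnerton-Dyer. The effect of twisting on the $2$-Selmer group. \emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008).
\bibitem{Wood} M. M. Wood. On the probabilities of local behaviors in abelian field extensions. \emph{Compos. Math.} 146 (2010).
\end{thebibliography}

\end{document}
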